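\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Regular and non-regular Lie group extensions of minimal rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[theo]{Open question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\begin{abstract}
We give a condition on the Lie algebra under which every recurrent cocycle over a minimal rotation of a locally connected compact group is regular. It holds for all semi-direct products $\R^d\rtimes\R$. For connected Lie groups with almost algebraic adjoint group we prove that the condition is also necessary. In particular, regularity fails for a group $\R^2\rtimes\R^2$. It also fails for every non-amenable connected Lie group.
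\end{abstract}
\maketitle

\section{Introduction}

Throughout, $T$ is a minimal rotation of a locally connected compact metrisable group $X$, and $G$ is a locally compact second countable group. A continuous map $f:X\to G$ generates a cocycle $f(n,x)$, with $f(n,x)=f(T^{n-1}x)\cdots f(x)$ for $n\ge1$, and the skew product $T_f(x,g)=(Tx,f(x)g)$. We call $f$ \emph{recurrent} if $T_f$ has no wandering open set, and \emph{regular} if some orbit closure of $T_f$ is \emph{surjective}, that is, projects onto $X$. For which groups $G$ does recurrence imply regularity?

For abelian groups it does, by work of Atkinson \cite{A}, Lema\'nczyk and Mentzen \cite{LM}, Mentzen \cite{M} and Kulagin \cite{K}. Greschonig and Hab\"ock \cite{GH} proved it for nilpotent groups. Hab\"ock and Kulagin \cite{HK} proved it for $\R^d\rtimes\R$ when the action of $\R$ has no eigenvalue one, and left the general case open. We answer the question for all connected real algebraic groups, and give a sufficient condition for arbitrary $G$.

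For a real Lie algebra $\mf g$ let $\mf e$ be the smallest ideal such that every $\ad A$ has only purely imaginary eigenvalues on $\mf g/\mf e$. If $\mf e=0$, then $\mf g$ is of \emph{type R}. Our condition is
\begin{equation}\label{S}\tag{S}
[A,[A,Y]]=0\ \Longrightarrow\ [A,Y]=0\qquad\text{for all }A\in\mf g,\ Y\in\mf e .
\end{equation}
Let $K$ be the largest compact normal subgroup of the identity component $G^0$. Then $G^0/K$ is a Lie group \cite{MZ}.

\begin{theo}\label{t:pos}
If the Lie algebra of $G^0/K$ satisfies \eqref{S}, then every recurrent cocycle with values in $G$ is regular.
\end{theo}

This applies to every group $\R^d\rtimes\R$, with no assumption on the eigenvalues, because there each $\ad A$ is either zero or invertible on $\mf e$. It also applies to Lie groups of type R, to the similarity groups of Euclidean spaces, and to closed subgroups of finite products of these groups.

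For $(\alpha,\beta)\ne(0,0)$ let $G_{\alpha,\beta}$ be the simply connected group whose Lie algebra $\mf s_{\alpha,\beta}$ has a basis $S,P,Q,Z$ with $[P,Z]=[Q,Z]=0$ and
\[
[P,Q]=Z,\qquad [S,P]=\alpha P,\qquad [S,Q]=\beta Q,\qquad [S,Z]=(\alpha+\beta)Z .
\]

\begin{theo}\label{t:neg}
Let $X$ be infinite and let $G$ be a connected Lie group. If the Lie algebra of $G/K$ contains $\mf{sl}(2,\R)$ or some $\mf s_{\alpha,\beta}$, then there is a recurrent cocycle over $T$ with values in $G$ which is not regular.
\end{theo}

This covers all non-amenable connected Lie groups. It also covers $G_{0,1}=\R^2\rtimes\R^2$, so the theorem of \cite{HK} does not extend to all actions of $\R^2$. The two theorems are complementary when $\Ad(G)$ is \emph{almost algebraic}, meaning of finite index in a real algebraic group.

\begin{theo}\label{t:class}
Let $X$ be infinite and let $G$ be a connected Lie group with $\Ad(G)$ almost algebraic. The following are equivalent:
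\begin{enumerate}
\item every recurrent cocycle over $T$ with values in $G$ is regular;
\item the Lie algebra of $G/K$ satisfies \eqref{S};
\item the Lie algebra of $G/K$ contains neither $\mf{sl}(2,\R)$ nor any $\mf s_{\alpha,\beta}$.
\end{enumerate}
\end{theo}

We do not know whether \eqref{S} is necessary without the assumption on $\Ad(G)$.

Section \ref{s:basic} collects facts on orbit closures, and Section \ref{s:pos} proves Theorem \ref{t:pos}. The counterexamples are constructed in Sections \ref{s:cob} and \ref{s:aff}, by two independent methods. Theorems \ref{t:neg} and \ref{t:class} are deduced in Section \ref{s:class}.

\section{Basic facts and notions}\label{s:basic}

Our induction requires non-trivial bundles, so we recall some facts from \cite{GH} in that generality. Let $G$ be a Lie group, $\mc P\to X$ a principal right $G$-bundle, and $\tau$ an equivariant homeomorphism of $\mc P$ covering $T$. Write $C_p$ for the orbit closure of $p$, and put $E_p=\{g:pg\in C_p\}$.

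The non-wandering set of $\tau$ is closed and invariant under $\tau$ and $G$. It is therefore either empty or all of $\mc P$. We assume the latter and call $\mc P$ recurrent. A point $p$ is \emph{generic} if it is forward and backward recurrent and if
\begin{equation}\label{e:gen}
p_k\to p,\quad \tau^{n_k}p_k\to p'\qquad\Longrightarrow\qquad p'\in C_p .
\end{equation}
Property \eqref{e:gen} holds off the boundaries of the sets $\bigcup_n\tau^nO$, where $O$ runs through a countable base. So the generic points form a comeagre set. This set is invariant under $\tau$ and $G$, hence is the preimage of a comeagre subset of $X$.

\begin{lem}\label{l:basic}
Let $p$ be generic.
\begin{enumerate}
\item $E_p$ is a closed subgroup, $C_pE_p=C_p$ and $E_{\tau^npg}=g^{-1}E_pg$. Denote its Lie algebra by $\mf h_p$. If generic points $p_k$ tend to $p$ and $Y_k\in\mf h_{p_k}$ tend to $Y$, then $Y\in\mf h_p$.
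\item Every surjective orbit closure is a right translate of $C_p$.
\item If $C_p$ projects onto a non-meagre set, then $C_p=BE_p$ for a compact set $B$ which projects onto $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $g\in E_p$, then $C_pg\subseteq C_p$, so $E_p$ is a closed semigroup. If $\tau^{n_k}p\to pg$, then \eqref{e:gen}, applied to $\tau^{n_k}pg^{-1}$, gives $g^{-1}\in E_p$. Equivariance gives the conjugation formula. By \eqref{e:gen}, limits of elements of $E_{p_k}$ lie in $E_p$; apply this to $\exp(tY_k)$.

(2) Translate the orbit closure so that it contains $p$. By \eqref{e:gen} it is then contained in $C_p$.

(3) By Baire's theorem some compact subset of $C_p$ projects onto a set with interior. Finitely many of its iterates form $B$. The fibre of $C_p$ through $\tau^np$ is $\tau^npE_p$, so the orbit of $p$ lies in the closed set $BE_p$.
\end{proof}

By (2) and (3), a regular recurrent cocycle $f$ has an orbit which visits $U\times B'$ for a fixed compact $B'\subseteq G$ and every non-empty open $U$. Hence
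\begin{equation}\label{e:crit}
\parbox{0.85\textwidth}{if $f$ is regular, there is a compact subset of $G$ which meets $\{f(n,x):x\in U,\ T^nx\in V\}$ for all non-empty open $U,V\subseteq X$.}
\end{equation}

Recurrence lifts through compact group extensions. Indeed, suppose that a compact group $K'$ commutes with $\tau$ and that $pK'$ is forward recurrent in the quotient. The $k\in K'$ for which $pk$ is a forward limit point of $p$ form a non-empty closed subsemigroup, which must contain the identity.

\section{Regularity under condition (S)}\label{s:pos}

We need only the simplest case of Atkinson's lemma \cite{A,GH,HK}.

\begin{lem}\label{l:atk}
If $p$ is generic and $E_p$ is discrete, then $C_p$ is compact.
\end{lem}

\begin{proof}
Take a local section $\sigma$ with $\sigma(x)=p$, and write $\tau^n\sigma(y)=\sigma(T^ny)\phi(n,y)$. Choose a relatively compact open $O\ni e$ with $\overline O^{-1}\overline O\cap E_p=\{e\}$. By \eqref{e:gen}, $\phi(n,y)\notin\partial O$ when $y$ and $T^ny$ are close to $x$. Since $T$ is an isometry, a small connected open neighbourhood $U$ of $x$ therefore has the following property: if $\tau^np\in\sigma(U)O$, then $\phi(n,U)\subseteq O$.

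Let $B\subseteq\sigma(U)O$ be a compact neighbourhood of $p$. It suffices to show that $p$ returns to $B$ with bounded gaps. Otherwise there is $p'=\sigma(x')g\in B\cap C_p$ with $\tau^np'\notin\operatorname{int}B$ for all $n\ge1$. By backward recurrence $p'=\lim\tau^{-n_k}p$ with $n_k\to\infty$. Then $y_k=T^{n_k}x'\to x$ and, for large $k$,
\[
\tau^{n_k}p'=\sigma(y_k)\phi(-n_k,y_k)^{-1}g\in\sigma(y_k)O^{-1}O .
\]
By the choice of $O$ this forces $\tau^{n_k}p'\to p$, a contradiction.
\end{proof}

\begin{lem}\label{l:S}
Let $\mf g$ satisfy \eqref{S}. Then so do its subalgebras and quotients. Its Levi factor is compact, and $\mf e$ lies in the centre of the nilradical $\mf n$. If $\mf h$ is a subalgebra, then no non-zero vector of $[\mf h,\mf e]$ commutes with $\mf h$.
\end{lem}

\begin{proof}
The ideal $\mf e$ of a subalgebra lies in $\mf e$, and that of a quotient lies in the image of $\mf e$. Semisimplicity of the eigenvalue $0$ passes to invariant subspaces and quotients, which gives the first claim. As $\mf{sl}(2,\R)$ violates \eqref{S}, the Levi factor is compact. Thus $\mf g/\mf n$ is the direct sum of a compact semisimple and an abelian algebra, and $\mf e\subseteq\mf n$. For $A\in\mf n$ the map $\ad A$ is nilpotent, so it vanishes on $\mf e$ by \eqref{S}.

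The image of $\mf h$ in $\mf g/\mf n$ is a direct sum $\mf k\oplus\mf a$ of the same kind. Project $\mf e$ onto its $\mf k$-invariants along $[\mf k,\mf e]$. For each $A$ in a basis of $\mf a$, project $\mf e$ onto the kernel of $A$ along its image, which is possible by \eqref{S}. These projections commute. Their product kills $[\mf h,\mf e]$ and fixes the vectors commuting with $\mf h$.
\end{proof}

\begin{prop}\label{p:ind}
Let $G$ be a Lie group with finitely many components whose Lie algebra satisfies \eqref{S}, and let $\mc P$ be recurrent. Then there is a surjective orbit closure. If $\mf g$ is of type R, this orbit closure is a principal sub-bundle whose structure group has finitely many components.
\end{prop}

\begin{proof}
We begin with an observation. Suppose that $p$ is generic, $C_p$ is surjective and $G/E_p$ has an invariant metric. Then $C_p$ is a principal sub-bundle. Indeed, $C_p/E_p$ is compact, one of its fibres is a single point, and $\tau$ is isometric on fibres. By minimality of $T$ all fibres are single points, so $C_p/E_p$ is a continuous section of $\mc P/E_p$.

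We use induction on the dimension of $G$ and then on the number of components. Below, $N$ denotes a non-trivial closed connected normal subgroup. Whenever $\mc P/N$ is used, we keep only those generic points whose images are generic.

If $G/N$ is of type R, then $\mc P/N$ contains an orbit closure which is a sub-bundle as in the statement. If it is proper, the induction hypothesis applies to its preimage. So we may assume that
\begin{equation}\label{e:dense}
\text{generic orbits in $\mc P/N$ are dense whenever $G/N$ is of type R.}
\end{equation}

\emph{Case 1: $E_p$ contains some $N$ for a generic $p$.} By Lemma \ref{l:basic}(1) this holds for all generic $p$. Then $C_p$ is the preimage of $C_{pN}$, and we use induction.

\emph{Case 2: $E_p$ is discrete for a generic $p$.} Then $C_p$ is compact and $E_p$ is finite, so the observation applies.

\emph{Case 3: some $N$ is compact.} Surjectivity follows by induction. In type R, \eqref{e:dense} gives $E_pN=G$. So $E_p$ has finitely many components. Moreover $G/E_p$ has an invariant Riemannian metric, because $G$ acts on the Lie algebra of $N$ through a compact group.

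\emph{Case 4: none of the above.} The nilradical is then simply connected, and we identify its centre with a vector space. If $\mf e\ne0$, let $V=\mf e$. Otherwise let $V$ be a minimal non-zero $G$-invariant subspace of this centre. In the second case $\mf g/\mf n$ acts completely reducibly on $V$ with imaginary eigenvalues, so $V$ has a $G$-invariant inner product. In both cases $G/V$ is of type R, and no non-zero vector of $[\mf h_p,V]$ commutes with $\mf h_p$.

Let $p,p'$ be generic. By \eqref{e:dense} there are $n_k\in\Z$ and $v_k\in V$ with
\begin{equation}\label{e:app}
p_k=\tau^{n_k}pv_k\to p',\qquad\text{and here}\quad \mf h_{p_k}=\{Y+[Y,v_k]:Y\in\mf h_p\}.
\end{equation}
By Lemma \ref{l:basic}(1), $\mf h_p\cap V\subseteq\mf h_{p'}$. So $\mf h_p\cap V$ is independent of $p$, hence normal, hence zero.

We now argue as in \cite[Section 5]{HK}. For $Y\in\mf h_p$ the sequence $[Y,v_k]$ is bounded, since otherwise normalising $Y+[Y,v_k]$ would give a non-zero vector of $\mf h_{p'}\cap V$. Therefore $\mf h_p+V$ is independent of $p$, and $W=[\mf h_p,V]$ is a normal subgroup. If $W=0$, then \eqref{e:app} shows that $\mf h_p$ is independent of $p$, and we are in Case 1 or 2. So $W\neq0$.

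By induction $C_{pW}$ is surjective. Thus over each point of a comeagre set there is $p'$ for which \eqref{e:app} holds with $v_k\in W$. All the sequences $[Y,v_k]$ are bounded, and hence so is $v_k$. It follows that $C_p$ meets $p'W$, and $C_p$ is surjective by Lemma \ref{l:basic}(3).

In type R, \eqref{e:dense} allows any $p'=pg$, so $E_pW=G$. If $v\in E_p\cap W$, then $[\mf h_p,v]\subseteq\mf h_p\cap V=0$, and so $v=0$. Hence $E_p\cong G/W$ has finitely many components, and $G$ acts isometrically on $G/E_p\cong W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
The group $X$ has finitely many components. Passing to the first return map to $X^0$, we may assume that $X$ is connected. Then $f$ is constant modulo $G^0$. By recurrence and Weil's lemma this constant generates a relatively compact subgroup of $G/G^0$. So we may assume that $G/G^0$ is compact (compare \cite{K}). By \cite{MZ} there is a compact normal subgroup $K_1\supseteq K$ such that $G/K_1$ is a Lie group with finitely many components. Its identity component is $G^0/K$. Apply Proposition \ref{p:ind} to $G/K_1$. Surjectivity lifts because $K_1$ is compact.
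\end{proof}

\section{Non-regular limits of coboundaries}\label{s:cob}

In this section and the next, $T$ is an arbitrary irrational rotation of $\T$. Here we treat the universal cover of $\SL(2,\R)$ and the group $G_{-1,1}$. The cocycle is a limit of coboundaries, in the spirit of Anosov and Katok \cite{AK}. Each approximation nearly preserves a discrete structure, except on short arcs where only part of the structure survives. On those arcs the next approximation contracts everything into the surviving part.

Let a connected Lie group $G$ act on a set $\mc Z$, and fix a norm on $\mf g$. A \emph{ladder} is a finite sequence $Y_1,\dots,Y_N$ in $\mf g$, each term of which has a colour $0$ or $1$. A \emph{run} is a maximal string of terms of one colour. A \emph{truncation} of colour $i$ is obtained by choosing a run of colour $i$, multiplying its terms by some $\theta\in[0,1]$, and replacing all earlier terms by $0$.

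Suppose that for each level $k\ge1$ we have finitely many ladders and an element $A_k\in G$. The \emph{partial products} of a ladder or truncation of level $k$ are $\exp Y_j\cdots\exp Y_1\cdot A_k$ for $0\le j\le N$. The last one is its \emph{product}. Put $K_0=\{e\}$, and let $K_k$ be the compact set of all
\[
b\exp(\theta_NY_N)\cdots\exp(\theta_1Y_1)A_k,\qquad b\in K_{k-1},\quad 0\le\theta_j\le1,
\]
formed from ladders of level $k$.

\begin{prop}\label{p:lad}
Suppose that there are non-empty sets $\mc L_k^0,\mc L_k^1\subseteq\mc L_k\subseteq\mc Z$ for $k\geq0$, and open sets $O_k\subseteq G$, such that at each level $k\ge1$ the following hold.
\begin{itemize}
\item[(L1)] The partial products of a truncation of colour $i$ map $\mc L_k^i$ into $\mc L_{k-1}$. If $\theta=1$, they map $\mc L_k$ into $\mc L_{k-1}$.
\item[(L2)] For each $i$, the product of some ladder maps $\mc L_k$ into $\mc L_{k-1}^i$.
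\item[(L3)] For each term $Y$ of level $k+1$ there are an integer $r=r(Y)\ge1$ and a ladder with product $m$ such that $\|\Ad(bm)Y\|\le2^{-k}r$ for $b\in K_{k-1}$. Moreover $m\exp(j\theta Y/r)v\in\mc L_{k-1}$ whenever $0<j<r$, $0\le\theta\le1$ and $v,\exp(\theta Y)v\in\mc L_k$.
\item[(L4)] Some ladder has a product $m$ with $O_kK_{k-1}A_k\mc L_k\cap K_{k-1}m\mc L_k=\varnothing$.
\end{itemize}
Then there are a recurrent $f:\T\to G$ and non-empty open sets $U_k,V_k$ such that $f(n,x)\notin O_k$ whenever $x\in U_k$ and $T^nx\in V_k$.
\end{prop}

\begin{proof}
\emph{Step 1.} We construct continuous maps $g_k:\T\to G$ which equal $A_k$ outside finitely many disjoint closed towers. Level $k-1$ will supply an open arc $W(Y)$ for each term $Y$ of level $k$. For $k=1$ take $W(Y)=\T$ and $r(Y)=1$.

To \emph{plant} a ladder at a point $y$ with width $L$, put $r_j=r(Y_j)$ and choose disjoint time intervals, in the order
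\[
[a_1,a_1+r_1],\dots,[a_N,a_N+r_N],\ [-L,L],\ [a_N',a_N'+r_N],\dots,[a_1',a_1'+r_1],
\]
such that $T^{a_j}y,T^{a_j'}y\in W(Y_j)$. Take an arc $I$ around $y$ on which these inclusions persist and whose iterates from time $a_1$ to time $a_1'+r_1$ are disjoint. They form the tower. Inside $I$ take strictly increasing arcs around $y$, one for each run, the smallest for the first run. Their end points are the \emph{switching points}, and they carry the colour of the run.

Let $\theta_j$ be the indicator function of the arc belonging to the run of $Y_j$, made continuous on very short arcs around its end points, in the same way for all terms of a run. The iterates of such a short arc within the tower form a \emph{zone}. Along the orbit of $x\in I$, let $g_k$ start from $A_k$ at time $a_1$. Multiply it on the left by $\exp(\theta_j(x)Y_j/r_j)$ at each step of $[a_j,a_j+r_j]$, and by the inverse at each step of $[a_j',a_j'+r_j]$. Fix an open arc $J\ni y$ with closure inside the smallest arc. The short arcs will avoid $J$. Then $g_k$ equals the product of the ladder on the \emph{top} $\bigcup_{|n|\le L}T^nJ$.

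At level $k$ we plant three kinds of ladders.
\begin{itemize}
\item At each switching point of level $k-1$ and colour $i$ we plant the ladder of (L2), with width exceeding the height of the old tower.
\item For each term $Y$ of level $k+1$ we plant the ladder of (L3) with width $r(Y)$, and put $W(Y)=J$.
\item We plant the ladder of (L4), and put $V_k=J$.
\end{itemize}
All new points, including the switching points, are chosen on new and distinct orbits, different from that of $0$. So the towers can be taken disjoint, and disjoint from $0$ and from the points $T^{n_j}0$, $j<k$. Let $U_k$ be their complement, and choose $n_k>0$ with $T^{n_k}0\in U_1\cap\dots\cap U_k$ and within $1/k$ of $0$.

The short arcs of level $k$ are fixed only after the towers of level $k+1$ have been chosen. We make them so short that each zone lies in the top of the tower planted at its switching point, and that no orbit passes from one zone of level $k$ to another in at most $k$ steps.

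\emph{Step 2.} Put $B_k=g_1\cdots g_k$, which takes values in $K_k$, and $f_k(x)=B_k(Tx)B_k(x)^{-1}$. Wherever $g_{k+1}(Tx)\neq g_{k+1}(x)$, we have
\[
f_{k+1}(x)=f_k(x)\exp\big(\pm\theta\Ad(bm)Y/r\big)
\]
with $b,m,Y,r$ as in (L3). Hence $f_k$ converges uniformly to a continuous $f$. Since $f(n_k,0)=e$ for all $k$, the point $(0,e)$ is non-wandering, and $f$ is recurrent.

\emph{Step 3.} Call $v$ \emph{$k$-admissible at $x$} if one of the following holds.
\begin{itemize}
\item[(a)] $v\in\mc L_k$, and $v\in\mc L_k^i$ if $x$ is in a zone of level $k$ and colour $i$.
\item[(b)] $x$ is in the top of the tower of level $k$ planted for a term $Y$, and $v=\exp(j\theta Y/r)v'$ with $0<j<r$, $0\le\theta\le1$ and $v',\exp(\theta Y)v'\in\mc L_k$.
\end{itemize}
We claim that, for $k\geq 2$, $g_k(x)v$ is then $(k-1)$-admissible at $x$. In case (b) this follows from (L3), because $x$ lies in no zone of level $k-1$. In case (a), if $g_k(x)$ is a partial product of a truncation, then (L1) and (L2) give (a) at level $k-1$. Otherwise $x$ is part of the way through the $r(Y)$ steps of some term $Y$, and (L1) gives (b) at level $k-1$.

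Now let $x\in U_k$, $T^nx\in V_k$ and $l>\max(k,|n|)$. The points $x$ and $T^nx$ do not lie in different zones of level $l$, so some $v$ is $l$-admissible at both. Descending to level $k$, where (b) cannot occur at these points, we get
\[
B_l(x)v\in K_{k-1}A_k\mc L_k,\qquad B_l(T^nx)v\in K_{k-1}m\mc L_k ,
\]
with $m$ as in (L4). Thus $f_l(n,x)\notin O_k$. Let $l\to\infty$.
\end{proof}

\begin{prop}\label{p:sl}
The hypotheses of Proposition \ref{p:lad} can be met for the universal cover of $\SL(2,\R)$, with $O_k$ the set of elements whose matrix has norm less than $k$.
\end{prop}

\begin{proof}
Let $\mc Z=\R^2$. Take $\mu_1$ large and $\mu_{k+1}=\mu_k^{2d_k}$, with integers $d_k\ge2$ chosen below. Let $\mc L_k$ consist of the $(y,z)$ such that $\log|y|$ and $\log|z|$ are within $2^{-k}$ of $i\log\mu_{k+1}$ and $j\log\mu_{k+1}$ respectively, for integers with $|i-j|\le3$. The subsets $\mc L_k^0$ and $\mc L_k^1$ are given by $i>j$ and $i<j$.

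Write $\mu=\mu_k$. The terms of colour $0$ and $1$ with parameter $t$ are $\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\t&0\end{smallmatrix}\right)$. We use the two ladders of length $N$ with alternating colours and parameters
\[
t_1=-\mu^{-1}-\mu^{-3},\qquad t_2=\dots=t_N=\mu-\mu^{-1}.
\]
Let $A_k$ be a lift of $(1-\mu^{-6})^{-1/2}\left(\begin{smallmatrix}1&\mu^{-3}\\ \mu^{-3}&1\end{smallmatrix}\right)$. We write $a\approx b$ for $|a/b|=1+O(1/\mu)$ with an absolute constant. In particular the scalar in $A_k$ can be ignored.

By symmetry it suffices to consider a truncation of colour $0$. Omit its initial zeros and call the remaining parameters $t_1',t_2',\dots$. After $j$ terms, the coordinates of the image of $(y,z)$ are $y_j$ and $y_{j+1}$, where
\[
y_0=y+\mu^{-3}z,\qquad y_1=\mu^{-3}y+z,\qquad y_{j+1}=y_{j-1}+t_j'y_j .
\]
Write $y_j=a_jy+b_jz$. The recursion with parameter $\mu-\mu^{-1}$ has the roots $\mu$ and $-1/\mu$. Solving it gives, uniformly in $j\ge2$,
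\[
a_j\approx\mu^{j-2},\qquad |b_j|\le2\mu^{j-1},\qquad
\begin{cases}b_j=(-\mu)^{1-j}&\text{if }t_1'=t_1,\\ b_j\approx\mu^{j-1}&\text{if }t_1'=t_2.\end{cases}
\]
If $\theta=1$, the exponents of $\mu$ in $a_j$ and $b_j$ differ by an odd number for every $j\ge0$. The exponents of $y$ and $z$ are even. So one of $a_jy$ and $b_jz$ dominates, and $y_j\approx\max(|a_jy|,|b_jz|)$. If $\theta$ is arbitrary and $(y,z)\in\mc L_k^0$, then $|y/z|\ge\mu^4/3$, and $y_j\approx a_jy$ for all $j$. In both cases consecutive exponents differ by at most $3$. The error $O(1/\mu_k)$ is below $2^{-k}$ if $\mu_1$ is large. This proves (L1).

For the full ladder starting with colour $0$ and for $N$ large in terms of $\mu_{k+1}$, we have $y_N\approx\mu^{N-2}y$ and $y_{N+1}\approx\mu^{N-1}y$ throughout $\mc L_k$. The image therefore lies in $\mc L_{k-1}^i$, where $i$ is the last colour. The two ladders give (L2).

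The product $m$ of this ladder satisfies $|me_2|\le2\mu^{1-N}$. A term $Y$ of colour $1$ and parameter $t$ satisfies $\|\Ad(g)Y\|=|t|\,|ge_2|^2$. So (L3) holds with $r=1$ for large $N$. The other ladder serves for colour $0$.

Finally take $N-1\equiv d_k$ modulo $2d_k$. Up to a bounded error and modulo $\log\mu_{k+1}$, the logarithm of the norm is $0$ on $A_k\mc L_k$ and $\frac12\log\mu_{k+1}$ on $m\mc L_k$. This gives (L4) if $d_k$ is large in terms of $k$ and $K_{k-1}$. At each level we choose first $d_k$ and then $N$.
\end{proof}

\begin{prop}\label{p:boost}
There is a recurrent non-regular cocycle with values in $G_{-1,1}$.
\end{prop}

\begin{proof}
Realise the group by the maps $(\eta,\zeta)\mapsto(a\eta+a_1,\zeta+t\eta+a_2)$, $a>0$, of $\mc Z=\R^2$. Let $O_k$ be an exhaustion by relatively compact open sets. By \eqref{e:crit} it suffices to verify (L1)--(L4). Take $A_k=e$, $D_1=1$ and $\eps_1=1/4$. With $D_{k+1}=2n_kD_k$ and $0<\eps_{k+1}\le1/4$ chosen below, put
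\[
\mc L_k^i=\{|\eta-i|\le2\eps_{k+1},\ \operatorname{dist}(\zeta,D_{k+1}\Z)\le2^{-k}\},\qquad\mc L_k=\mc L_k^0\cup\mc L_k^1 .
\]
The terms of level $k$ and colour $i$ are $\pm Y_{ij}$, $j\in\{0,1\}$, where
\[
\exp(\theta Y_{ij})(\eta,\zeta)=\Big(\eta',\ \zeta+\frac{jD_k}{1-\eps_k}(\eta'-\eta)\Big),\qquad\eta'=i+\eps_k^\theta(\eta-i).
\]
The element $R_i=\exp(-Y_{i0})\exp Y_{i1}$ maps $(\eta,\zeta)$ to $(\eta,\zeta-D_k(\eta-i))$. We use the four ladders which spell out
\[
\exp Y_{00},\qquad\exp Y_{10},\qquad\exp(Y_{00})R_0^{2n_k},\qquad R_1^{n_k}R_0^{-n_k}.
\]
The last product adds $D_{k+1}/2$ to $\zeta$. On the strip $|\eta|\le2$ the elements of $K_{k-1}^{-1}O_kK_{k-1}$ change $\zeta$ by a bounded amount. So (L4) holds for large $n_k$, which we now fix.

Suppose $\eta\in\{0,1\}$. If $\theta=1$, all partial products keep $\eta$ within $\eps_k$ of $\{0,1\}$ and change $\zeta$ by a multiple of $D_k$. A run of colour $i$ fixes the line $\eta=i$ pointwise for every $\theta$. As translations of $\zeta$ are central, (L1) follows by continuity when $\eps_{k+1}$ is small. The first two ladders give (L2).

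A term $\pm Y_{ij}$ of level $k+1$ moves points along lines of slope $jD_{k+1}/(1-\eps_{k+1})$. The first product (for $j=0$) or the third (for $j=1$) is $(\eta,\zeta)\mapsto(\eps_k\eta,\zeta-jD_{k+1}\eta)$. For small $\eps_{k+1}$ it maps each segment of that slope with ends in $\mc L_k$ into $\mc L_{k-1}^0$. Taking $r$ large gives (L3).
\end{proof}

\section{Non-regularity for $G_{1-q,q}$}\label{s:aff}

Fix $q>0$. We first construct a cocycle with values in the affine group of the line which is recurrent and non-regular but has small jumps. The two further dimensions of $G_{1-q,q}$ then absorb the jumps.

\subsection{Reduction to a discontinuous cocycle}

A \emph{word} is a sequence of \emph{letters} $(s_n,b_n)\in\R^2$, $n\in\Z$. Its \emph{profile} $u$, \emph{heights} $h$ and \emph{positions} $\xi$ are given by $u_0=\xi_0=0$ and
\[
u_{n+1}=u_n+s_n,\qquad h_n=e^{u_n},\qquad\xi_{n+1}=\xi_n+b_n(h_n+h_{n+1}).
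\]
A \emph{jump of size} $\kappa$ adds to $b$ a finitely supported sequence $\beta$ with
\[
\sum_n\beta_n(h_n+h_{n+1})=0,\qquad|\beta_n|\le\kappa\,(\inf h/h_n)^q .
\]
Functions $s,b$ on $\T$ define words $w(x)=(s(T^nx),b(T^nx))_n$. All functions will be right-continuous with left limits, and we put $[b](x)=b(x)-b(x-)$.

\begin{prop}\label{p:core}
There are a continuous function $s$, a function $b$, a summable sequence $\eps_k>0$, and finite sets $F_k$ of points, all on distinct orbits, with the following properties. Here $\Omega$ is the union of these orbits.
\begin{enumerate}
\item No word $w(x)$ has an index $n$ with $|u_n|<1$ and $1<\xi_n<2$.
\item Both $u_n$ and $\xi_n/(1+h_n)$ are unbounded as $n$ and $x\notin\Omega$ vary.
\item There are $y,y_k\notin\Omega$ and $n_k>0$ such that $y_k\to y$, $T^{n_k}y_k\to y$, and the values $(u_{n_k},\xi_{n_k})$ in $w(y_k)$ tend to $0$.
\item The function $b$ is continuous off $\Omega$. For $x\in F_k$ the heights of $w(x)$ tend to infinity as $|n|\to\infty$, and $([b](T^nx))_n$ is a jump of size $\eps_k^2$.
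\end{enumerate}
\end{prop}

Before proving this we draw the conclusion.

\begin{prop}\label{p:real}
There is a recurrent non-regular cocycle with values in $G_{1-q,q}$.
\end{prop}

\begin{proof}
Realise the group by the maps
\begin{equation}\label{e:group}
(\eta,\zeta)\mapsto\big(e^{-qs}(\eta+a_1),\ e^{-s}(\zeta+t\eta+a_2)\big).
\end{equation}
Put $d=b(1+e^s)$ and $c(x)\zeta=e^{-s(x)}(\zeta+d(x))$, so that $c(n,x)\zeta=(\zeta+\xi_n)/h_n$.

\emph{Step 1: absorbing the jumps.} For $x\in F_k$ set
\[
\kappa(T^nx)=\eps_k(\inf h/h_n)^q,\qquad r_x(T^nx)=h_n^{-1}\sum_{i<n}[d](T^ix)h_i,
\]
and let $r_x=0$ on the other orbits. Then $r_x$ has finite support and $\kappa\circ T=e^{-qs}\kappa$. Moreover $\kappa\in c_0(\Omega)$, that is, $\kappa$ exceeds any positive number at only finitely many points.

Extend $r_x/\kappa$ from its support to a continuous function $\pi_x$ on $\T$, using iterates of one narrow bump function at $x$. Put $t_x=e^{(1-q)s}\pi_x\circ T-\pi_x$. On any given finite piece of the orbit of $x$ we have $t_x=[d]/\kappa$ once the bump is narrow enough. So we can arrange that
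\begin{itemize}
\item $\|t_x\|_\infty=O(\eps_k)$, and the $t_x$ with $x\in F_k$ have disjoint supports;
\item the functions $\pi_x\kappa-r_x\in c_0(\Omega)$ have summable norms;
\item every $\pi_x$ vanishes on the compact set $\{y\}\cup\{y_j,T^{n_j}y_j:j\ge0\}$.
\end{itemize}
Then $t=\sum t_x$ is continuous, $\varrho=\sum(\pi_x\kappa-r_x)$ lies in $c_0(\Omega)$, and
\[
e^s\varrho\circ T-\varrho=t\kappa-[d]\quad\text{on }\Omega .
\]

Every element of $c_0(\Omega)$ is the jump function of a bounded function continuous off $\Omega$: group the jumps by dyadic size and use disjointly supported sawtooth functions within each group. Choose $\phi,\psi$ with $[\phi]=\kappa$ and $[\psi]=\varrho$. The functions
\[
a_1=e^{qs}\phi\circ T-\phi,\qquad a_2=d-t\phi+e^s\psi\circ T-\psi
\]
have no jumps. So \eqref{e:group} defines a continuous $f:\T\to G_{1-q,q}$. If $\Phi(x)$ is the translation by $(\phi(x),\psi(x))$, then $\Phi(T^nx)^{-1}f(n,x)\Phi(x)$ preserves the line $\eta=0$ and acts on it by $c(n,x)$.

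\emph{Step 2: recurrence.} The off-diagonal entry of the linear part of $f(n,x)$ is $h_n^{-1}\sum_{0\le i<n}t(T^ix)h_i^{1-q}$. For $(n,x)=(n_k,y_k)$ this sum telescopes to $0$. Since $\Phi$ is continuous at $y$, property (3) gives $f(n_k,y_k)\to e$. So $f$ is recurrent.

\emph{Step 3: non-regularity.} Suppose that $f$ is regular, and take a generic $p=(x,e)$ with $x\notin\Omega$. The group $\Phi(x)^{-1}E_p\Phi(x)$ preserves the line $\eta=0$ and acts on it by limits of the maps $c(n,x)$. Let $A$ be the closure of the resulting group of affine maps. By Lemma \ref{l:basic} there is a compact set $B$ with $c(n,x)\in BA$ for all $n$.

The profile of $w(x)$ is unbounded, by (2) and the density of the orbit. So $A$ contains a map which is not a translation. If $A$ had no common fixed point, it would contain a non-trivial translation, namely a commutator. By conjugation it would contain arbitrarily small ones, and hence all. But (1) excludes the translation by $3/2$. So $A$ fixes some $\zeta_0$, and $|c(n,x)\zeta_0|\le R$ for some $R$ and all $n$. This gives $|\xi_n|\le R(1+h_n)$ in every word $w(T^jx)$, and by continuity at every point outside $\Omega$. This contradicts (2).
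\end{proof}

\subsection{Blocks and stages}

Think of $(\xi_n,h_n)$ as a trajectory in the upper half-plane. Our trajectories drift to the right, apart from backward steps at high peaks, which create loops. We enlarge these loops by continuous deformations and small jumps, until their two strands can be made almost to touch.

Call a pair $(i,j)$ \emph{forbidden} if $|u_i-u_j|\le1$ and $h_i\le|\xi_i-\xi_j|\le2h_i$. Put
\[
J_i=[\xi_i-3h_i,\xi_i+3h_i],\qquad\gamma_i=\xi_i+b_ih_i,
\]
so that $\gamma_i-\gamma_{i-1}=(b_{i-1}+b_i)h_i$. A pair with $J_i\cap J_j=\varnothing$ is not forbidden. An interval $[m,m']$ is a \emph{block} of a word if $(m,m']$ contains no forbidden pair and $J_i\subseteq(\gamma_m,\gamma_{m'})$ for $m<i\le m'$. This is an open condition on the letters indexed by $[m,m']$. If $[m,m']$ and $[m',m'']$ are blocks, then so is $[m,m'']$. If $b_m,b_{m+1}>3$, then $[m,m+1]$ is a block.

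The starting function is of the kind introduced by Besicovitch \cite{B}; see \cite{FL} for such functions over every irrational rotation.

\begin{lem}\label{l:bes}
There are a uniform limit $s^\circ$ of continuous coboundaries, a Cantor set $\Delta$ and points $y^\pm$ such that $|s^\circ(n,x)-g(n)|\le\sqrt{|n|}$ for all $n$, where
\[
g(n)=\begin{cases}20\sqrt{|n|}&\text{for }x\in\Delta,\\ 20\operatorname{sgn}(n)\sqrt{|n|}&\text{for }x=y^+,\\ -20\operatorname{sgn}(n)\sqrt{|n|}&\text{for }x=Ty^-.\end{cases}
\]
\end{lem}

\begin{proof}
By a dyadic partition of unity write each $g$ as $\sum_{k\ge0}g_k$, where $g_k(0)=0$, $g_k$ is supported in $|n|<2^{k+1}$, and its increments are $O(2^{-k/2})$. Choose $R_k>2^{k+1}$ with $\max|g_k|\le2^{-k-1}\sqrt{R_k}$. Take three decreasing sequences of finite unions of closed arcs, one for each $g$. In the first, each arc is replaced by two at every step; the other two shrink to points. Choosing short arcs around points of distinct orbits, we make the iterates $|n|\le 2R_k$ of slightly larger arcs disjoint at step $k$.

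Let $0\le\chi_k\le1$ be continuous, equal to $1$ on the arcs of step $k$ and supported in the larger ones. Put $\sigma_k(T^nx)=\chi_k(x)g_k(n)$ on the resulting towers, and $\sigma_k=0$ elsewhere. Then $s^\circ=\sum(\sigma_k\circ T-\sigma_k)$ converges uniformly. At the points in question, its $k$-th term contributes $g_k(n)$ to $s^\circ(n,x)$ if $|n|\le R_k$, and at most $2^{-k-1}\sqrt{|n|}$ in absolute value otherwise.
\end{proof}

Since $s^\circ(n,x)>0$ for $x\in\Delta$ and $n\ne0$, the points of $\Delta$ lie on distinct orbits. These orbits do not contain $y^\pm$. Fix $x^*\in\Delta$ at which $\Delta$ accumulates from both sides.

A \emph{stage} consists of functions $(s,b)$, an open set $\mc O\subseteq\T$ and an \emph{ambient word} $w^a$ with properties (H1)--(H4) below. A \emph{visit} is a time $n$ with $T^nx^*\in\mc O$. Two words \emph{agree at infinity} if their sequences $u$ and $b$ agree for large $|n|$.
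\begin{itemize}
\item[(H1)] $s-s^\circ$ is a continuous coboundary. The function $b$ has finitely many discontinuities, all on orbits of $\Delta\setminus\{x^*\}$.
\item[(H2)] The pieces of all words $w(x)$ between consecutive returns to $\mc O$ lie in a compact set of blocks.
\item[(H3)] $w^a$ agrees with $w(x^*)$ at infinity, and $18\sqrt{|n|}\le u_n^a\le22\sqrt{|n|}$. Let $\bar w$ have the same sequence $b$ as $w^a$ and the profile $\bar u_n=u_n^a-23\sqrt{|n|}$. Then $[n_-,0]$ and $[0,n_+]$ are blocks of $\bar w$ for all sufficiently distant visits $n_-<0<n_+$.
\item[(H4)] $y^\pm\in\mc O$. In $w(y^+)$ we have
\begin{equation}\label{e:ray}
\pm u_{\pm i}>10\sqrt i\quad(i\ge1)
\end{equation}
and $\sum_{i\le0}(|b_{i-1}|+|b_i|)h_i<10$, and no pair $i,j\ge1$ becomes forbidden when $\xi_i-\xi_j$ is changed by $\pm100$. The word $w(y^-)$ has the mirror properties, with the trajectory read backwards from time $1$ and rescaled so that $h_1=1$.
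\end{itemize}
The data $s=s^\circ$, $b=4$, $\mc O=\T$ and $w^a=w(x^*)$ form a stage.

A \emph{rise of order $L$} is a visit $m$ such that $w(T^mx^*)$ satisfies \eqref{e:ray} for $i\le L^2$. A \emph{fall} is defined by the mirror property. Numbers $0<\delta\le1$ and integers $L\ge10$, $\ell\ge10L^3/\delta$ \emph{fit} the stage if the following hold.
\begin{itemize}
\item[(F1)] $s$, $b$ and the letters of $w^a$ are bounded by $L$. The blocks in (H2) have length at most $L$, and remain blocks when their letters are changed by at most $6\delta$.
\item[(F2)] $|s-(\sigma\circ T-\sigma)|\le\delta$ for some function $0\le\sigma\le L$.
\item[(F3)] In (H3) one can take $|n_\pm|\le L$, in such a way that outside $(n_-,n_+)$ the letters of $w^a$ equal those of $w(x^*)$ and are within $\delta$ of those of $\bar w$.
\item[(F4)] Any $\ell$ consecutive integers contain a rise and a fall of order $L$.
\end{itemize}
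For every small $\delta$ and every sufficiently large $L$ there is such an $\ell$, by minimality.

Property (F2) lets us \emph{steer} the profile. Prescribe values differing by $H$ at the ends of an interval of length at least $(H+L)/\delta$. They can be joined by changing the $s_n$ by at most $2\delta$, with a profile that stays within $L$ of the linear interpolation. Indeed, take $\sigma(T^nx^*)$ plus an affine function of $n$.

\subsection{Loops}

Fix a stage and fitting constants. Let $w\langle D\rangle$ be the word obtained from $w$ by subtracting $D/(h_0+h_1)$ from $b_0$. This moves all $\xi_n$ with $n\ge1$ to the left by $D$. Put $\bar D=\sum_i(\bar b_{i-1}+\bar b_i)\bar h_i$. The sum converges, since $-5\sqrt{|n|}\le\bar u_n\le-\sqrt{|n|}$.

For visits $m<0<m'=N$ let $\mc U(m,m')$ be the set of words $w$ with the following properties.
\begin{itemize}
\item[(U1)] $w$ agrees with $w^a$ at infinity. Its letters are within $4\delta$ of those of $\bar w$, and equal to them for $|n|\le\log N$.
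\item[(U2)] $u_n\ge-3\log N$ for all $n$, and $u_n\le\max(\bar u_n,-\frac32\log N)$ for $|n|\le2N$.
\item[(U3)] $u_i\ge u_j+2$ whenever $i\in(m,m']$, $j\notin(m,m']$ and $|j|\le N^4$.
\end{itemize}
This set is convex. The words $w\langle\gamma_{m'}-\gamma_m\rangle$ with $w\in\mc U(m,m')$ are the \emph{$(m,m')$-loops}.

A word is \emph{good} if it agrees with $w^a$ at infinity and $[M,M']$ is a block for all sufficiently distant visits $M<0<M'$. A \emph{path} is a family of words, parametrised by a compact interval and continuous apart from finitely many jumps, in which all words and one-sided limits are good, with common bounds for `at infinity' and `distant'. It is a \emph{$\delta$-path} if its jumps have size $\delta^2$ and all its letters are within $4\delta$ of those of $\bar w\langle\bar D\rangle$.

\begin{lem}\label{l:pass}
For each $\ell'\ge\ell$ there is $N_0(\delta,L,\ell')$, otherwise independent of the stage, with the following property. Let $\tilde m<m<0$ be rises and $0<m'<\tilde m'$ falls of order $L$, with
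\[
m'\ge N_0,\qquad|m+m'|\le\ell',\qquad m-\tilde m,\ \tilde m'-m'\in[\ell,\ell'] .
\]
Then $(m,m')$-loops exist, and each is joined by a $\delta$-path to an $(\tilde m,\tilde m')$-loop.
\end{lem}

\begin{proof}
Implied constants depend only on $\delta,L,\ell'$ and $q$, and $N=m'$ is large.

We first show that loops are good. Let $w\in\mc U(m,m')$. By (F1), (F3) and (U1), the time $0$ and the visits outside $(n_-,n_+)$ cut $w$ into blocks. By (U1) and (U2), the number $D=\gamma_{m'}-\gamma_m$ is bounded and within $\delta$ of $\bar D$. Let $M,M'$ be the first and last visits in $[-N^4,N^4]$. Each block advances $\gamma$ by at least $N^{-3}$, so
\begin{equation}\label{e:clear}
\gamma_0-\gamma_M>D,\qquad\gamma_{M'}-\gamma_0>D .
\end{equation}
This gives the inclusions required for $[M,M']$ to be a block of $w\langle D\rangle$. Only pairs with $M<i\le0<j\le M'$ could be forbidden, in either order. If exactly one of $i,j$ is in $(m,m']$, then (U3) excludes this. Otherwise $J_i$ and $J_j$ lie on opposite sides of $\gamma_m$. Concatenating with the outer blocks shows that $w\langle D\rangle$ is good. The same holds for $(\tilde m,\tilde m')$-loops.

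Next we construct a word in $\mc U(m,m')\cap\mc U(\tilde m,\tilde m')$. Put $\lambda=-2\log N$ and $H=4L^3$, and keep the sequence $b$ of $\bar w$. Follow $\bar u$ in both directions until it first drops below $\lambda$, which takes a time comparable to $\log^2N$. Prescribe
\[
u_m=u_{m'+1}=\lambda-H,\qquad u_{\tilde m}=u_{\tilde m'+1}=\lambda-2H,\qquad u_{\pm N^5}=\lambda-3H .
\]
Use the letters of $w(x^*)$ for $L^2$ steps on each side of the first four of these indices, and steer in the remaining gaps. Beyond $\pm N^5$, increase the outward slope of $w^a$ by $\delta$ until the profile $u^a$ is reached. By (F2) the profile stays above $\lambda-3H-L$ meanwhile.

Properties (U1) and (U2) are now clear. Property (U3) follows from \eqref{e:ray}: at the ends of each of the four windows the profile is more than $10L$ away from the prescribed level, on the correct side, and steering loses at most $L$.

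In this word $w$ the heights for $N/2\le|n|\le3N$ are comparable to $N^{-2}$ and to $\inf h$. So $\gamma_{\tilde m'}-\gamma_{\tilde m}-D=O(N^{-2})$. Add a constant of size $O(1/N)$ to the $b_n$ with $N/2\le n\le3N/4$, so that $\gamma_{\tilde m'}-\gamma_{\tilde m}$ becomes $D$. Balance it by a constant of size $O(1/N)$ on $[2N,3N]$. The resulting word $w'$ is in $\mc U(\tilde m,\tilde m')$, and the loops $w\langle D\rangle$ and $w'\langle D\rangle$ differ by a jump of size $O(1/N)$. By convexity, every $(m,m')$-loop is joined continuously to $w\langle D\rangle$.
\end{proof}

Call an $(m,m')$-loop \emph{long} if $m$ is a rise and $m'$ a fall of order $L$, $|m+m'|\le\ell$ and $m'\ge N_0(\delta,L,3\ell)$. By (F4) we can choose $-\tilde m$ and $\tilde m'$ among the $\ell$ integers following $\max(-m,m')+\ell$. Thus every long loop is joined by $\delta$-paths to long loops with arbitrarily large $m'$.

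\begin{lem}\label{l:touch}
Let $\eps>0$. Every long loop is joined to a long loop by a $\delta$-path passing through a word $w^\sharp$ with the following properties. There are times $i_1<i_2$ such that $T^{i_1}x^*$ and $T^{i_2}x^*$ are $\eps$-close to $y^+$, $u_{i_1}=u_{i_2}$ and $|\xi_{i_2}-\xi_{i_1}|<\eps h_{i_1}$. There are also times $j_1<j_2$ with $\xi_{j_2}-\xi_{j_1}>(h_{j_1}+h_{j_2})/\eps$.
\end{lem}

\begin{proof}
\emph{Step 1: an arch.} Let $r\ge L^2$ be large. Choose $z\in\mc O$ on the orbit of $x^*$ very close to $y^+$, and a very large $n_0$ with $T^{n_0}z\in\mc O$ very close to $y^-$. Define a finite word $\Lambda$ on $[-r,n_0+r]$ as follows. Use the letters of $w(y^+)$ on $[-r,r]$ and those of $w(y^-)$, centred at $n_0$, on $[n_0-r,n_0+r]$. Steer in between so that $u_{n_0+1}=u_0=0$. For $z'$ in a small neighbourhood $\mc V$ of $z$, both $z'$ and $T^{n_0}z'$ are in $\mc O$, and $\Lambda$ is within $3\delta$ of $w(z')$.

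No pair $i,j\in(0,n_0]$ of $\Lambda$ becomes forbidden when $\xi_i-\xi_j$ is changed by $\pm100$. To see this, cut $\Lambda$ into blocks at the returns of $z$ to $\mc O$. For $i,j$ in different blocks, use $|\xi_i-\xi_j|>3h_i$ and $h_i>100$. For a block within distance $r$ of an end of $[0,n_0]$, use (H4). On any other block $u\ge10\sqrt{r-L}-L$. As the blocks lie in a fixed compact set, the change is harmless there for large $r$.

\emph{Step 2: two copies.} Move to a long $(m,m')$-loop with $N=m'$ very large. Choose times $a_1,a_2$ at which $x^*$ enters $\mc V$, a rise $\tilde m$ and a fall $\tilde m'$, in the order
\[
\tilde m<a_1<a_1+n_0<m<0<m'<a_2<a_2+n_0<\tilde m' ,
\]
with $|\tilde m+\tilde m'|\le\ell$. We take the gaps on each side large enough for the steering below, but bounded independently of $N$.

Repeat the construction of Lemma \ref{l:pass}, with $H$ increased by twice the oscillation of the profile of $\Lambda$. Use the level $\lambda-H$ for $(m,m')$, the level $\lambda-3H$ for $(\tilde m,\tilde m')$, and $\lambda-4H$ at $\pm N^5$. In addition put $u_{a_1}=u_{a_2}=\lambda-2H$, and copy $\Lambda$ onto $[a_1-r,a_1+n_0]$ and $[a_2,a_2+n_0+r]$, with its origin at $a_1$ and $a_2$ respectively. The resulting word lies in $\mc U(m,m')\cap\mc U(\tilde m,\tilde m')$. The three numbers
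\[
\gamma_{m'}-\gamma_m,\qquad\gamma_{a_2}-\gamma_{a_1}+100h_{a_1},\qquad\gamma_{\tilde m'}-\gamma_{\tilde m}
\]
differ by $O(N^{-2})$. As before, two jumps of size $O(1/N)$ make the fixed shift $D$ equal to the first, the second and the third in turn. Let $w^\sharp$ be the middle word.

\emph{Step 3: $w^\sharp$ is good.} The inequalities \eqref{e:clear} still hold, so we need only consider pairs $M<i\le0<j\le M'$. Normalise so that $h_{a_1}=1$ and $\gamma_{a_1}=0$, and put $W=\gamma_{a_1+n_0}>e^{10\sqrt r}$. The second arch $(a_2,a_2+n_0]$ is the first arch $(a_1,a_1+n_0]$ moved to the left by $100$. According as $i$ is before, in or after the first arch, $J_i$ lies in $(-\infty,0)$, $(0,W)$ or $(W,\infty)$. The same holds for $J_j+100$ and the second arch. This leaves three situations.
\begin{itemize}
\item Both indices are in the arches. Then Step 1 applies.
\item One is in an arch and the other is outside $(a_1,a_2+n_0]$. Then $|u_i-u_j|>10$.
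\item We have $i\le a_1$ and $j\le a_2$, or the mirror situation. If $i\ge a_1-r$, then (H4) gives $J_i\subseteq(-13,0)$, which misses $J_j$. Otherwise $u_i\le-9L$, while $u_j\ge-L$.
\end{itemize}
So no pair is forbidden.

For large $r$ there is $1\le i\le r$ with $100e^{-10\sqrt i}<\eps$ and $T^iy^+$ within $\eps/2$ of $y^+$. Take $i_1=a_1+i$, $i_2=a_2+i$, $j_1=a_1$ and $j_2=a_1+n_0+1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:core}}

At step $k\ge0$ we have a stage, fitting constants $(\delta_k,L_k,\ell_k)$ with $\delta_k\le2^{-k}$, and a path $\Pi_k$ from $w(x^*)$ to a long loop. For $k\ge1$ this path has diameter at most $8\delta_{k-1}$ in the supremum norm on letters, and its jumps have size $\delta_{k-1}^2$.

For $k=0$ use the initial stage and a long loop $w\langle D\rangle$ in which $w$ has $b\equiv4$. Deform $w(x^*)$ linearly to $w$. Then lower $b_0$ by a single jump, balanced by raising one very distant $b_n$. Finally return this $b_n$ continuously to $4$. This is $\Pi_0$.

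\emph{Step 1: installing a path.} Prolong $\Pi_k$ by Lemma \ref{l:touch} with $\eps=2^{-k}$. Parametrise the result as $(w^\theta)_{0\le\theta\le1}$, constant near both ends and resting at $w^\sharp$ on an interval. Choose visits $M<0<M'$ such that $[M,M']$ is a block of every $w^\theta$, and all differences from $w^a$ occur well inside it.

Let $I$ be a small closed arc around $x^*$. Choose a continuous function $\theta:I\to[0,1]$ which is $0$ near the ends, $1$ near $x^*$, and monotone on each side of $x^*$. We require it to take each jump parameter at exactly two points, both in $\Delta$. These points form $F_k$. For $k\geq1$ we take $I$ inside the arc on which the previous function $\theta$ equals $1$. For $x\in I$ and $M<n<M'$ put
\[
\sigma_I(T^nx)=u_n^{\theta(x)}-u_n^0,\qquad b^I(T^nx)=b(T^nx)+\rho_n(x)\big(b_n^{\theta(x)}-b_n^0\big).
\]
Outside this tower put $\sigma_I=0$ and $b^I=b$. Let $s^I=s+\sigma_I\circ T-\sigma_I$. Here $\rho_n(x)$ is $h_n+h_{n+1}$ computed in $w^{\theta(x)}$, divided by the same quantity computed from $s^I$ at $x$. This factor makes the new jumps exactly balanced. It equals $1$ at $x^*$ and tends to $1$ uniformly as $I$ shrinks.

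Remove the tower from $\mc O$. Obtain the new ambient word from $w^a$ by making the changes caused by all passages of $x^*$ through the tower except the one at time $0$.

\emph{Step 2: constants independent of $I$.} As $I$ shrinks, the words along the tower converge uniformly to the blocks $w^\theta|_{[M,M']}$, and $\|\sigma_I\|_\infty$ does not change. There is also $R(I)\to\infty$ with the following property. Different passages of an orbit through the tower are at least $R(I)$ steps apart, and none occurs within $R(I)$ steps of $y^+$, $Ty^-$ or the points of $F_0,\dots,F_{k-1}$. We require
\begin{equation}\label{e:thin}
\|\sigma_I\|_\infty\le2^{-k-1}\sqrt{R(I)} .
\end{equation}
Summed over all steps, these distant passages change the profile at time $n$ by at most $\sqrt{|n|}$. With Lemma \ref{l:bes}, this preserves the estimate in (H3) and \eqref{e:ray}.

The sum in (H4) changes arbitrarily little. The last property of $w(y^\pm)$ persists as in Step 1 of Lemma \ref{l:touch}: the affected blocks lie in a fixed compact set and at arbitrarily great height. Hence the new data form a stage for all small $I$.

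Moreover there are constants $(\delta',L',\ell')$, with $\delta'\le\delta_k/2$, $L'\ge L_k$ and $\ell'\ge\ell_k$, which fit both the old stage and the new stages \emph{for all sufficiently small $I$}. For (F1) and (F2) this follows from the first sentence of this step. For (F3) choose distant visits outside $[M,M']$. For (F4), an old rise or fall remains one unless it is within $L'^2+1$ steps of a passage, and the passages have bounded length and are arbitrarily far apart.

\emph{Step 3: choosing $I$.} Work in the old stage. By Lemma \ref{l:pass}, continue from $w^1$ by a $\delta_k$-path to an $(m,m')$-loop for which $m$ is a rise and $m'$ a fall of order $L'$, $|m+m'|\le\ell'$ and $m'\ge N_0(\delta',L',3\ell')$. The set $\mc U(m,m')$ for $\delta'$ is non-empty and contained in the one for $\delta_k$. By convexity we can therefore continue to a loop which is long for $(\delta',L',\ell')$.

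Only now fix $I$, so small that all non-central passages of $x^*$ occur far beyond the finitely many times involved in this continuation. Add the changes due to these passages to all of its words. The result is a path $\Pi_{k+1}$ in the new stage, from the new word $w(x^*)$ to a long loop, with the required bounds. Put $(\delta_{k+1},L_{k+1},\ell_{k+1})=(\delta',L',\ell')$.

We also take $I$ so small that profiles and positions along the tower are as close as we wish to those of the words $w^\theta$. Choose $x_k\in I$ with $w^{\theta(x_k)}=w^\sharp$, outside the meagre union of the orbits of $\Delta$. All later towers are required to avoid the points $T^nx$ with $M\le n\le M'$ and $x\in F_k\cup\{x_k\}$.

\emph{Step 4: the limit.} For $k\ge1$, step $k$ changes $(s,b)$ by $O(\delta_{k-1})$. So the functions converge uniformly. By (H2) no word of any stage has a forbidden pair, and this gives (1). Properties (2) and (3), with $y=y^+$ and $y_k=T^{i_1}x_k$, follow from \eqref{e:ray} and the properties of $w^\sharp$.

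Let $x\in F_k$. On $[M,M']$ its final profile is within $1$ of that of $w^{\theta(x)}$. Outside this interval it is at least $18\sqrt{|n|}$, by Lemma \ref{l:bes} and \eqref{e:thin}. So (4) holds with $\eps_k=O(\delta_{k-1})$ for $k\ge1$ and with $\eps_0$ large. \qed

\section{Regularity in almost algebraic groups}\label{s:class}

\begin{proof}[Proof of Theorem \ref{t:neg}]
Since $X$ is infinite and locally connected, it has a character onto $\T$. This makes $T$ a compact group extension of an irrational rotation. Also, every continuous map $\T\to G/K^0$ lifts to $G$. Both recurrence and non-regularity lift through these compact extensions. So we may assume that $X=\T$ and that $K^0$ is trivial. The nilradical of $G$ is then simply connected.

If $\mf g$ contains $\mf{sl}(2,\R)$, there is a corresponding homomorphism from the universal cover of $\SL(2,\R)$ to $G$. The adjoint action on this subalgebra shows that preimages of compact sets have bounded matrix norm. The image of the cocycle given by Propositions \ref{p:lad} and \ref{p:sl} is therefore recurrent and, by \eqref{e:crit}, not regular.

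Otherwise the Levi factor is compact and $\mf g$ contains some $\mf s_{\alpha,\beta}$. After rescaling $S$ and possibly exchanging $P$ and $Q$, this is $\mf s_{-1,1}$ or $\mf s_{1-q,q}$ with $q>0$. The homomorphism $G_{\alpha,\beta}\to G$ is proper. For $G_{1-q,q}$ this holds because its adjoint representation is proper. For $G_{-1,1}$ the adjoint representation is proper modulo $\exp\R Z$, and $\exp\R Z$ embeds properly because $P,Q,Z\in\mf e\subseteq\mf n$. Proper homomorphisms preserve recurrence and non-regularity. So Propositions \ref{p:boost} and \ref{p:real} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
By Theorems \ref{t:pos} and \ref{t:neg} it remains to show that (3) implies (2). Let $\mf g$ be the Lie algebra of $G/K$. Since $\Ad(G)$ is almost algebraic, $\ad\mf g$ contains the elliptic, hyperbolic and nilpotent Jordan components of its elements. Suppose that $\mf g$ contains no $\mf{sl}(2,\R)$ and violates \eqref{S}. Then the Levi factor is compact, $\mf e\subseteq\mf n$, and every $\ad$-nilpotent element lies in $\mf n$. Taking the nilpotent component of an element violating \eqref{S}, we get $[\mf n,\mf e]\ne0$.

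The ideal $\mf e$ is generated by the eigenvectors with non-zero eigenvalue of the $\R$-diagonalisable maps $\ad S$, and the centraliser of $\mf n$ is an ideal. So for some such $S$ there are eigenvectors $P,Q\in\mf n$, with eigenvalues $(\alpha,\beta)\neq(0,0)$, such that $Z=[P,Q]\ne0$. Choose the pair so that $Z$ lies as deep as possible in the lower central series of $\mf n$. Neither $(\alpha,\alpha+\beta)$ nor $(\beta,\alpha+\beta)$ is $(0,0)$, so this choice forces $[P,Z]=[Q,Z]=0$. Hence $S,P,Q,Z$ span a copy of $\mf s_{\alpha,\beta}$.
\end{proof}

Among connected Lie groups, only certain amenable non-algebraic ones remain undecided.

\begin{quest}
Is \eqref{S} necessary for every connected Lie group? A test case is $\mathbb C^2\rtimes\R^2$, where $(s,t)$ acts by $e^{(1+i)s}\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Its Lie algebra violates \eqref{S} but contains no $\mf s_{\alpha,\beta}$.
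\end{quest}

\begin{thebibliography}{99}
\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.
\bibitem{A} G. Atkinson, \emph{A class of transitive cylinder transformations}, J. London Math. Soc. (2) 17 (1978), 263--270.
\bibitem{B} A. S. Besicovitch, \emph{A problem on topological transformations of the plane II}, Proc. Cambridge Philos. Soc. 47 (1951), 38--45.
\bibitem{FL} K. Fr\c aczek and M. Lema\'nczyk, \emph{On Hausdorff dimension of the set of closed orbits for a cylindrical transformation}, arXiv:1006.4498.
\bibitem{GH} G. Greschonig and U. Hab\"ock, \emph{Nilpotent extensions of minimal homeomorphisms}, Ergodic Theory Dynam. Systems 25 (2005); arXiv:math/0502431.
\bibitem{HK} U. Hab\"ock and V. Kulagin, \emph{Non-abelian extensions of minimal rotations}, Colloq. Math. 117 (2009), 1--17.
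\bibitem{K} V. Kulagin, \emph{On the topological essential range and regularity of cocycles over compact and generic systems}, arXiv:0804.4570.
\bibitem{LM} M. Lema\'nczyk and M. K. Mentzen, \emph{Topological ergodicity of real cocycles over minimal rotations}, Monatsh. Math. 134 (2002), 227--246.
\bibitem{M} M. K. Mentzen, \emph{On groups of essential values of topological cylinder cocycles over minimal rotations}, Colloq. Math. 95 (2003), 241--253.
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, New York, 1955.
\end{thebibliography}
\end{document}
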